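\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{A Short Proof that One Sample Suffices in Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truthful trade without subsidies cannot be fully efficient, but very little
prior information is needed to make it approximately efficient. D\"utting,
Fusco, Lazos, Leonardi, and Reiffenh\"auser showed that, for subadditive
buyers, one sample per seller is enough to obtain half of the optimal welfare.

Our main contribution is a proof of this theorem from a single deterministic
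inequality. Run their mechanism twice, the second time with the sellers' values
and the samples exchanged. Then the two runs together achieve at least the
optimal welfare, for every realization. The argument takes a few lines and does
not need the sellers to be independent of each other.

The same inequality improves their black-box reduction from
$\max\{2\alpha,3\}$ to $2\alpha$. We also give short proofs of their two
negative results.
\end{abstract}

\section{Introduction}

In a two-sided market, items start out in the hands of sellers, and both sellers
and buyers hold private values. A mechanism should be individually rational
(IR), dominant-strategy incentive compatible (DSIC), and budget balanced (BB).
By the theorem of Myerson and Satterthwaite~\cite{MS83}, these requirements rule
out optimal welfare even with one buyer and one seller. The goal is therefore to
approximate the optimum, preferably with little knowledge of the priors.

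D\"utting, Fusco, Lazos, Leonardi, and Reiffenh\"auser~\cite{DFLLR} proved that
one sample from each seller's distribution suffices for a factor of $2$. The
smallest market already suggests why.

\begin{example}[Two runs for a single item]\label{ex:single}
A buyer has value $v$, and a sample from the seller's distribution is posted as
the price. Suppose the seller's value and the sample are $\ell<h$, in one of two
equally likely orders. If the seller's value is $h$, she keeps the item and the
welfare is $h$. If it is $\ell$, she agrees to sell at price $h$, and the
welfare is $v$ whenever $v>h$. So the two welfares add up to at least
$\max\{v,h\}$, which bounds the optimum in either order.
\end{example}

We show that this accounting works for an entire combinatorial market at once.

\subsection{The Single-Sample Theorem}

The \emph{adjusted-objective VCG mechanism} of~\cite{DFLLR} offers each seller
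her sample as a price. It then runs VCG~\cite{Vickrey,Clarke,Groves} on the
items of the sellers who accept, treating the samples as costs.

\begin{theorem}[Adjusted VCG, {\cite[Theorem~2]{DFLLR}}; Section~\ref{sec:main}]
\label{thm:main}
Let the buyers be subadditive and the sellers unit-supply. Given one sample per
seller and no information about the buyers, the adjusted-objective VCG mechanism
is IR, DSIC, and BB, and its expected welfare is at least half of the expected
optimal welfare.
\end{theorem}

The analysis in~\cite{DFLLR} rests on three lemmas. It introduces an auxiliary
optimum in which each item costs the larger of its value and its sample, and
compares this to the true optimum up to an additive error. It then views the
accepting sellers as an independent random half of the items, with a separate
argument for ties, and applies a sampling bound for subadditive functions.
Finally, it charges the error to the sellers' expected values.

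Our proof needs no auxiliary optimum, sampling bound, or error term. Every item
is on offer in the actual run or in the run with values and samples exchanged.
We split the true optimum between the two runs and apply subadditivity once.
Probability enters only in the last line, where we use that the runs have the
same distribution. As a result, the theorem extends to sellers whose values are
arbitrarily correlated with each other, provided the sample is a fresh draw of
the whole seller profile. Sellers with several items are discussed in
Section~\ref{sec:additive}.

\subsection{Black-Box Reduction}

Our inequality concerns the objective that VCG maximizes, so it also applies
when that objective is only approximated.

\begin{theorem}[Black Box; Section~\ref{sec:blackbox}]\label{thm:blackbox}
Let $M$ be a one-sided IR, DSIC mechanism with nonnegative payments that is
$\alpha$-approximate on every instance with XOS (respectively, subadditive)
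buyers. Then there is an IR, DSIC, BB, $2\alpha$-approximate two-sided mechanism
for the same class of buyers and unit-supply sellers that uses one sample per
seller. If $M$ serves the buyers online, so does the two-sided mechanism.
\end{theorem}

The construction is that of~\cite[Theorem~4]{DFLLR}, where the factor
$\max\{2\alpha,3\}$ is proved for XOS buyers.

\subsection{Information-Theoretic Limits}

Two further results of~\cite{DFLLR} show that the sample cannot be dropped, and
that deterministic mechanisms cannot make better use of it. Both already hold
for \emph{bilateral trade}: one buyer and one seller, with values in
$[0,\infty)$.

\begin{theorem}[Impossibility, {\cite[Theorem~1]{DFLLR}}; Section~\ref{sec:limits}]
\label{thm:impossible}
Without prior information, no IR, DSIC, BB mechanism for bilateral trade has a
finite approximation ratio. This holds even if the mechanism is randomized and
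the three properties are required only in expectation over its randomness.
\end{theorem}

\begin{theorem}[Lower Bound, {\cite[Theorem~3]{DFLLR}}; Section~\ref{sec:limits}]
\label{thm:lower}
A deterministic IR, DSIC, BB mechanism for bilateral trade that sees only one
sample of the seller's value cannot have an approximation ratio below $2$.
\end{theorem}

\subsection{Related Work}

Blumrosen and Dobzinski~\cite{BD14} obtained a $2$-approximation for bilateral
trade by posting the seller's median. They also used VCG with a penalty for the
items sold, and the incentive argument in Lemma~\ref{lem:incentives} is the
standard one for such mechanisms. With known priors, Colini-Baldeschi et
al.~\cite{CB17} gave a $6$-approximation for XOS buyers and unit-supply sellers,
which Braun and Kesselheim~\cite{BK21} improved to $2$.

The closest work is~\cite{DFLLR}, to which both mechanisms in this paper are
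due. We know of no proof of Theorem~\ref{thm:main} other than theirs. Our
comparisons and theorem numbers refer to the arXiv version; we have not seen the
text of the journal version. Later work on bilateral trade treats identically
distributed agents~\cite{KPV22}, randomized prices based on one
sample~\cite{LRW23}, and several samples~\cite{CW23}. Babaioff, Nisan, and
Shaulker~\cite{BNS26} recently ruled out any constant approximation even with a
known prior, if that prior correlates the buyer with the seller. This
strengthens Theorem~\ref{thm:impossible}.

The ingredients of our proof are familiar. The symmetry between samples and
values underlies single-sample prophet inequalities~\cite{AKW14,RWW20}. Pairing
a set with its complement is how the folklore sampling bound
in~\cite[Lemma~1]{DFLLR} is proved. The mirror lemma of Correa and
Cristi~\cite{CC23} combines subadditivity with an exchange of independent
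copies, in a one-sided online setting. Our contribution is to pair two complete
runs of the two-sided mechanism, so that the sellers' values in each run cover
the prices charged in the other.

\section{Model and Definitions}

\paragraph{Two-Sided Markets.}
There are finite sets $B$ of buyers and $S$ of sellers. Each seller owns one
item, and we identify her with it. Seller $s$ has value $x_s\ge 0$. Buyer $b$
has a valuation $v_b:2^S\to\mathbb{R}_{\ge0}$ that is \emph{subadditive}:
$v_b(X\cup Y)\le v_b(X)+v_b(Y)$ for all $X,Y\subseteq S$. A valuation is
\emph{XOS} if it is a maximum of nonnegative additive functions. For a vector
$z\in\mathbb{R}^S$ and $X\subseteq S$, let $z(X)=\sum_{s\in X}z_s$.

An \emph{allocation} $A=(A_b)_{b\in B}$ gives disjoint bundles to the buyers.
As in~\cite{DFLLR}, the set of buyers with nonempty bundles may be required to
lie in a given downward-closed family. All allocations below are understood to
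be feasible, and removing items from bundles preserves feasibility. We write
$v(A)=\sum_b v_b(A_b)$, and we also use $A$ for the set $\bigcup_b A_b$ of items
sold. Unsold items stay with their sellers, so the welfare and its optimum are
\[
  \SW(A)=v(A)+x(S\setminus A),\qquad \OPT(x)=\max_A \SW(A).
\]

\paragraph{Samples.}
All valuations are drawn independently. For each seller $s$, the mechanism
receives an independent sample $y_s$ from the distribution of $x_s$. We use only
the following consequence:
\begin{equation}\label{eq:exchange}
  (v,x,y)\ \text{ and }\ (v,y,x)\ \text{ have the same distribution.}
\end{equation}
This also holds when $x$ and $y$ are independent draws from any joint
distribution on $\mathbb{R}^S_{\ge0}$, and $v$ is independent of $(x,y)$.

\paragraph{Goals.}
A buyer's utility is her value for her bundle minus her payment. A seller's
utility is the payment she receives if her item is sold, and $x_s$ otherwise. A
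mechanism is \emph{DSIC} if bidding truthfully maximizes each agent's utility,
whatever the other bids and the samples are. It is \emph{IR} if truthful buyers
get utility at least $0$ and each truthful seller $s$ gets at least $x_s$. It is
\emph{BB} if the buyers pay at least as much as the sellers receive. It is
\emph{$\alpha$-approximate}, for $\alpha\ge1$, if for all priors its expected
welfare under truthful bids is at least $\E[\OPT(x)]/\alpha$.

\section{Two-Approximation for Subadditive Buyers}\label{sec:main}

\subsection{The Mechanism}

Given bids $v,x$ and samples $y$, the mechanism of~\cite{DFLLR} proceeds as
follows.
\begin{itemize}
  \item Let $T=\{s: x_s\le y_s\}$ be the set of sellers who accept their sample
  as a price.
  \item Choose an allocation $A\subseteq T$ that maximizes $v(A)-y(A)$.
  \item Pay $y_s$ to each seller $s\in A$. Charge each buyer $b$ the VCG price
  \[
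    y(A_b)+\max_{C\subseteq T} g_b(C)-g_b(A),
    \qquad\text{where}\quad
    g_b(C)=\sum_{c\ne b}\bigl(v_c(C_c)-y(C_c)\bigr)
  \]
  and the maximum is over allocations $C$.
\end{itemize}

\begin{lemma}\label{lem:incentives}
The mechanism is IR, DSIC, and BB for every realization of the samples.
\end{lemma}

\begin{proof}
A seller's bid determines only whether she is in $T$. Her utility is $x_s$
outside $T$, and either $x_s$ or $y_s$ inside. Hence joining exactly when
$x_s\le y_s$ is optimal and gives her at least $x_s$.

Buyer $b$ has utility
$[v_b(A_b)-y(A_b)+g_b(A)]-\max_{C\subseteq T}g_b(C)$. Her bid affects neither
$T$ nor $g_b$, and a truthful bid makes the mechanism maximize the bracket. One
candidate for $A$ is a maximizer of $g_b$ with $b$'s bundle emptied, so her
utility is then nonnegative.

Each buyer $b$ pays at least $y(A_b)$, and the sellers receive $y(A)$ in total.
\end{proof}

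\subsection{Analysis}

Add the sellers' total value to the objective that the mechanism maximizes:
\[
  W(x,y)=x(S)+\max\bigl\{\,v(A)-y(A)\;:\;A\subseteq\{s:x_s\le y_s\}\,\bigr\}.
\]

\begin{lemma}[Exchange]\label{lem:exchange}
For all subadditive valuations $v$ and all $x,y\in\mathbb{R}^S_{\ge0}$,
\[
  W(x,y)+W(y,x)\ \ge\ \OPT(x).
\]
\end{lemma}

\begin{proof}
Let $O$ be an allocation attaining $\OPT(x)$. Split each bundle $O_b$ into
$C_b=\{s\in O_b: x_s\le y_s\}$ and $D_b=\{s\in O_b: y_s<x_s\}$. Then $C$ is a
candidate in $W(x,y)$ and $D$ is a candidate in $W(y,x)$, so
\begin{align*}
  W(x,y)+W(y,x)
  &\ge \bigl[x(S)+v(C)-y(C)\bigr]+\bigl[y(S)+v(D)-x(D)\bigr]\\
  &= v(C)+v(D)+x(S\setminus D)+y(S\setminus C)\\
  &\ge v(O)+x(S\setminus O)=\OPT(x).
\end{align*}
The last inequality uses subadditivity, $D\subseteq O$, and $x,y\ge0$.
\end{proof}

\begin{mainagain}[restated]
For subadditive buyers, the adjusted-objective VCG mechanism is IR, DSIC, and
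BB. It is $2$-approximate whenever \eqref{eq:exchange} holds.
\end{mainagain}

\begin{proof}
The first claim is Lemma~\ref{lem:incentives}. Every item in the mechanism's
allocation $A$ has $x_s\le y_s$, so
\[
  \SW(A)=x(S)+v(A)-x(A)\ \ge\ x(S)+v(A)-y(A)=W(x,y).
\]
By \eqref{eq:exchange} and Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:half}
  \E[W(x,y)]=\tfrac12\,\E[W(x,y)+W(y,x)]\ \ge\ \tfrac12\,\E[\OPT(x)].
\end{equation}
Hence $\E[\SW(A)]\ge\frac12\,\E[\OPT(x)]$.
\end{proof}

\subsection{Additive Sellers}\label{sec:additive}

The formal model of~\cite{DFLLR} has unit-supply sellers, and additive sellers
are treated there as an equivalent case. If each item of an additive seller is
regarded as a separate seller, the proof above applies unchanged. In particular,
the welfare bound, IR, and BB hold for additive sellers, even when the values of
a seller's items are correlated.

Truthfulness holds in this item-by-item sense, but the mechanism is not DSIC for
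one agent who chooses the bids on several items jointly. Suppose a seller owns
two items with $x=(0,1)$ and $y=(2,2)$, and a single buyer has value $3$ for the
first item and $4$ for the second or for both. Under truthful bids the second
item is sold and the seller gains $1$. If she withholds it, the first item is
sold and she gains $2$. This is a property of the mechanism, so no analysis can
establish that stronger reading of the theorem.

\section{From One-Sided to Two-Sided Mechanisms}\label{sec:blackbox}

Let $T=\{s:x_s\le y_s\}$ as before. For $X\subseteq T$, define the discounted
valuation
\[
  \hat v_b(X)=\max_{Y\subseteq X}\bigl(v_b(Y)-y(Y)\bigr)\ \ge\ 0.
\]
If $v_b$ is subadditive, so is $\hat v_b$: split a maximizer $Y$ for $X\cup X'$
into $Y\cap X$ and $Y\setminus X$. If $v_b$ is the maximum of additive functions
$a$, then $\hat v_b(X)=\max_a\sum_{s\in X}\max\{a(s)-y_s,0\}$, so $\hat v_b$ is
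XOS.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Run $M$ on the items $T$ and the discounted bids. When $M$ assigns a bundle
$X_b$ to $b$ at price $\pi_b$, give her a subset $A_b\subseteq X_b$ attaining the
maximum in her discounted bid, and charge her $\pi_b+y(A_b)$. Pay $y_s$ to each
seller whose item is sold. Each buyer is served when $M$ serves her.

The mechanism is BB because $\pi_b\ge0$, and the sellers' incentives are as in
Lemma~\ref{lem:incentives}. A buyer with true valuation $v_b$ gets utility
$v_b(A_b)-y(A_b)-\pi_b\le\hat v_b(X_b)-\pi_b$, with equality if she is truthful.
So the buyers inherit IR and DSIC from $M$.

The welfare is at least $x(S)+v(A)-y(A)=x(S)+\sum_b\hat v_b(X_b)$, and the
optimum of the discounted instance is $W(x,y)-x(S)$. In expectation over the
randomness of $M$, the welfare is therefore at least
$x(S)+(W(x,y)-x(S))/\alpha\ge W(x,y)/\alpha$. Now apply \eqref{eq:half}.
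\end{proof}

\section{Limits of Approximation}\label{sec:limits}

In this section $v$, $x$, and $y$ are numbers: the buyer's value, the seller's
value, and the sample. Both results carry over to any class of markets that
includes bilateral trade.

As in~\cite{DFLLR}, the first proof shows that the seller must be paid an amount
linear in $v$. We replace the subsequent limit argument by a single deviation of
the buyer.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Suppose the mechanism is $\alpha$-approximate, and let $\delta=1/(2\alpha)$.
Since the priors may be point masses, the welfare guarantee and BB hold at every
profile. At the profile $(v,\delta v)$ with $v>0$, the expected welfare is at
least $2\delta v$, so trade has probability at least $\delta$. By IR, the seller
receives at least $\delta^2v$ in expectation. A seller of value $0$ could bid
$\delta v$, so she too receives at least $\delta^2 v$. By BB, the buyer pays at
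least $\delta^2v$ in expectation at the profile $(v,0)$.

Let $q(v)$ be the probability of trade at $(v,0)$. A buyer of value $v$ could bid
any $w>0$, and by IR that bid costs at most $w$ in expectation. Hence
\[
  v\,q(v)-\delta^2v\ \ge\ v\,q(w)-w.
\]
Taking $v=2w/\delta^2$ gives $q(2w/\delta^2)\ge q(w)+\delta^2/2$ for every $w>0$.
Iterating this contradicts $0\le q\le1$.
\end{proof}

The second proof uses the geometric distribution from~\cite{DFLLR}, without the
case distinction made there.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the mechanism is $\alpha$-approximate, and let $K=2\alpha$. Fix the
sample $y>0$. The mechanism must trade at every profile $(v,y)$ with $v\ge Ky$,
since the priors may be point masses at $v$ and $y$. The buyer could bid $Ky$, so
by DSIC and IR she pays at most $Ky$. By BB, the seller receives at most $Ky$.
It follows that there is no trade at $(v,x)$ when $v\ge Ky$ and $x>Ky$: IR would
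require paying the seller at least $x$, and a seller of value $y$ would gain by
bidding $x$.

Now let $v=1$, and let the seller's value be uniform on
$\{\varepsilon,\varepsilon^2,\dots,\varepsilon^k\}$ with $0<\varepsilon<1/K$.
Then $v\ge Ky$ always holds, and $x>y$ implies $x>Ky$. So trade requires
$x\le y$, which has probability $\frac12+\frac1{2k}$. The expected welfare is at
most $\frac12+\frac1{2k}+\varepsilon$, while the optimum is $1$. Letting
$k\to\infty$ and $\varepsilon\to0$ gives $\alpha\ge2$.
\end{proof}

\section{Conclusion and Further Directions}

The factor $2$ in the single-sample theorem counts two equally likely runs that
together cover the optimum. The welfare analysis needs only subadditivity and
the symmetry \eqref{eq:exchange}. We do not know whether a different
single-sample mechanism achieves the same factor for subadditive buyers while
being DSIC for sellers who bid jointly on several items.

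\begin{thebibliography}{99}

\bibitem{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{Proc.\ SODA}, pages 1358--1377, 2014.

\bibitem{BNS26}
M.~Babaioff, N.~Nisan, and A.~Shaulker.
The power and limits of money burning in bilateral trade.
arXiv:2611.05505, 2026.

\bibitem{BD14}
L.~Blumrosen and S.~Dobzinski.
Reallocation mechanisms.
In \emph{Proc.\ EC}, page 617, 2014.

\bibitem{BK21}
A.~Braun and T.~Kesselheim.
Truthful mechanisms for two-sided markets via prophet inequalities.
In \emph{Proc.\ EC}, 2021. arXiv:2105.15032.

\bibitem{CW23}
Y.~Cai and J.~Wu.
On the optimal fixed-price mechanism in bilateral trade.
In \emph{Proc.\ STOC}, 2023. arXiv:2301.05167.

\bibitem{Clarke}
E.~H. Clarke.
Multipart pricing of public goods.
\emph{Public Choice}, 11(1):17--33, 1971.

\bibitem{CB17}
R.~Colini-Baldeschi, P.~W. Goldberg, B.~de~Keijzer, S.~Leonardi,
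T.~Roughgarden, and S.~Turchetta.
Approximately efficient two-sided combinatorial auctions.
In \emph{Proc.\ EC}, pages 591--608, 2017.

\bibitem{CC23}
J.~Correa and A.~Cristi.
A constant factor prophet inequality for online combinatorial auctions.
In \emph{Proc.\ STOC}, 2023.

\bibitem{DFLLR}
P.~D\"utting, F.~Fusco, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Efficient two-sided markets with limited information.
arXiv:2003.07503. Also in \emph{Proc.\ STOC}, pages 1452--1465, 2021, and
\emph{SIAM J.\ Comput.}, 55(1):65--92, 2026.

\bibitem{Groves}
T.~Groves.
Incentives in teams.
\emph{Econometrica}, 41(4):617--631, 1973.

\bibitem{KPV22}
Z.~Y. Kang, F.~Pernice, and J.~Vondr\'ak.
Fixed-price approximations in bilateral trade.
In \emph{Proc.\ SODA}, 2022. arXiv:2107.14327.

\bibitem{LRW23}
Z.~Liu, Z.~Ren, and Z.~Wang.
Improved approximation ratios of fixed-price mechanisms in bilateral trades.
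In \emph{Proc.\ STOC}, 2023. arXiv:2303.15711.

\bibitem{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{J.\ Econ.\ Theory}, 29(2):265--281, 1983.

\bibitem{RWW20}
A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg.
Optimal single-choice prophet inequalities from samples.
In \emph{Proc.\ ITCS}, pages 60:1--60:10, 2020.

\bibitem{Vickrey}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{J.\ Finance}, 16(1):8--37, 1961.

\end{thebibliography}

\end{document}
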